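\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\CV}{\operatorname{Conv}(\Rn)}
\newcommand{\CVcn}{\operatorname{Conv}_{\operatorname{c}}^n(\Rn)}
\newcommand{\Knn}{{\mathcal K}_n^n}
\newcommand{\F}{\mathcal F}
\newcommand{\Ind}{\mathrm{I}^\infty}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\GLn}{\operatorname{GL}(n)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\rec}{\operatorname{rec}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Half-Spaces and Isometries for Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Mussnig classified the isometries of the space of coercive convex
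functions on $\Rn$ with full-dimensional domain under functional versions of
the symmetric difference metric. We give a short proof of their theorem, based
on the separation of convex sets and on recession cones. We also give a short
proof of their result that these metrics induce epi-convergence.
\end{abstract}

\section{Introduction}
Let $\Knn$, $n\geq 1$, be the set of compact convex subsets of $\Rn$ with
interior points, and let $V_n$ denote volume. The \emph{symmetric difference
metric} assigns to $K,L\in\Knn$ the distance $V_n(K\Delta L)$. By a theorem of
Gruber \cite{gruber}, every isometry of this space into itself comes from a
volume-preserving affine map of $\Rn$. Here and below an \emph{isometry} is a
map that preserves distances. It is not assumed to be surjective.

\medskip

Li and Mussnig \cite{li_mussnig} found a counterpart of Gruber's theorem for
functions. In their notation, $\CV$ consists of the lower semicontinuous convex
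functions $u:\Rn\to\R\cup\{+\infty\}$ whose \emph{domain}
$\dom u=\{u<+\infty\}$ is not empty. Such a function belongs to $\CVcn$ if its
domain is $n$-dimensional and it is \emph{coercive}, meaning that
$u(x)\to+\infty$ as $|x|\to\infty$. For $p\in[1,\infty)$, let $M_p^{n-1}$ be
the set of continuous, strictly decreasing functions $\zeta:\R\to(0,\infty)$
with $\int_0^\infty\zeta(t)^p\,t^{n-1}\d t<+\infty$. These functions tend to
$0$ at $+\infty$, and we put $\zeta(+\infty)=0$. For $u,v\in\CVcn$ set
$$\delta_{\zeta,p}(u,v)=\|\zeta(u)-\zeta(v)\|_p,$$
where $\|\cdot\|_p$ is the norm of $L^p(\Rn)$.

\begin{theorem}[Li and Mussnig]
\label{thm:metric}
If $p\in[1,\infty)$ and $\zeta\in M_p^{n-1}$, then $\delta_{\zeta,p}$ is a
metric on $\CVcn$. A sequence in $\CVcn$ converges to $u\in\CVcn$ in this
metric if and only if it epi-converges to $u$.
\end{theorem}

The main result of \cite{li_mussnig} describes the isometries for $p=1$. Given
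$\zeta\in M_1^{n-1}$, write $\Phi(\zeta)$ for the set of those $\phi\in\GLn$
for which
$$f_\phi(t)=\zeta^{-1}\left(\frac{\zeta(t)}{|\det\phi|}\right)$$
is defined for all $t\in\R$ and is a convex function of $t$. We put
$f_\phi(+\infty)=+\infty$.

\begin{theorem}[Li and Mussnig]
\label{thm:iso}
For $\zeta\in M_1^{n-1}$, the isometries of $(\CVcn,\delta_{\zeta,1})$ into
itself are precisely the maps
$$I(u)=f_\phi(u\circ\alpha^{-1}),$$
where $\alpha(x)=\phi x+y_0$ with $\phi\in\Phi(\zeta)$ and $y_0\in\Rn$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:iso} known to us is the one in
\cite{li_mussnig}, which is modeled on \cite{gruber}. It uses a functional
Blaschke selection theorem to show that $I$ preserves $\int\zeta(u)$, with
separate arguments for bounded and unbounded $\zeta$. It then applies the
characterization of parallelotopes by Buchman and Valentine
\cite{buchman_valentine}, constructs $\alpha$ by induction over lattice tilings
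and their dyadic refinements, and recovers the values of $I(u)$ through the
inductive partitions of Cavallina and Colesanti \cite{cavallina_colesanti}.

The proof given here needs none of these tools, and it uses neither Gruber's
theorem nor epi-convergence. It has three steps. First, the equality case of
the triangle inequality in $L^1$, combined with dominated convergence, shows
that $I$ preserves integrals. Second, one application of the separation theorem
shows that restricting $u$ to a half-space $H$ has the effect of restricting
$I(u)$ to a half-space $H'$ that does not depend on $u$. Third, by looking at
one unbounded polyhedron for each orthant, we find that $H\mapsto H'$
multiplies the volumes of all polyhedra by the same constant. It therefore acts
on boxes as an affine map, and integrals over boxes determine $I(u)$ for all
$u$ at once.

Several ideas are borrowed. From \cite{gruber,li_mussnig} we take the plan of
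first proving that integrals are preserved, by testing $I$ on infinitely many
disjoint bodies, and of deducing that order and disjointness are preserved. The
observation that a set of infinite volume produces a ray in the image is also
used in \cite{li_mussnig}, following Gruber, to verify the Buchman--Valentine
criterion. Reading off disjointness from equality in a norm inequality is
classical for linear isometries of $L^p$-spaces; see Lamperti \cite{lamperti}.

\medskip

Section~\ref{se:prelim} contains textbook facts about convex functions and one
convergence lemma. Theorem~\ref{thm:metric} is derived from this lemma in
Section~\ref{se:metric}, and Theorem~\ref{thm:iso} is proved in
Section~\ref{se:iso}, which does not depend on Section~\ref{se:metric}.

\section{Preliminaries}
\label{se:prelim}
We write $B^n$ for the closed Euclidean unit ball and $\interior C$ for the
interior of $C\subseteq\Rn$. The function $\chi_C$ equals $1$ on $C$ and $0$
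elsewhere, while $\Ind_C$ equals $0$ on $C$ and $+\infty$ elsewhere. Thus
$\zeta(u+\Ind_C)=\zeta(u)\chi_C$. Half-spaces are always closed, and the two
half-spaces bounded by a hyperplane are called \emph{opposite}. A \emph{box} is
a set $\prod_{i=1}^n[s_i,t_i]$ with $s_i<t_i$ for all $i$.

\subsection{Convex Functions}
The boundary of a convex set is a null set. A function $u\in\CV$ is continuous
on $\interior\dom u$, and its value at any point is its limit along any segment
coming from $\interior\dom u$. Every real-valued convex function on a non-empty
open convex set $\Omega$ extends to some $u\in\CV$ with
$\interior\dom u=\Omega$. See \cite[Theorems 7.4, 7.5 and 10.1]{rockafellar}.

\begin{lemma}
\label{le:ae}
Let $u,v\in\CVcn$. If $v\leq u$ almost everywhere (a.e.), then $v\leq u$
everywhere. In particular, $u=v$ a.e.\ implies $u=v$.
\end{lemma}
\begin{proof}
The convex set $\dom v$ contains a dense subset of $\interior\dom u$, hence all
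of it. The inequality holds on $\interior\dom u$ by continuity, and then
everywhere by taking limits along segments.
\end{proof}

The \emph{recession cone} of $u\in\CV$ is the convex cone
$$\rec u=\{z\in\Rn\colon u(x+sz)\leq u(x)\text{ for all }x\in\Rn,\ s\geq 0\}.$$

\begin{lemma}[{\cite[Theorems 8.4, 8.6, 8.7]{rockafellar},
\cite[3.26, 3.27]{rockafellar_wets}}]
\label{le:rec}
Let $u\in\CV$.
\begin{enumerate}
\item[(a)] If $u$ is bounded from above on some ray with direction $z$, then
$z\in\rec u$.
\item[(b)] The following are equivalent: $u$ is coercive; $\rec u=\{0\}$; there
are $a>0$ and $b\in\R$ with $u(x)\geq a|x|+b$ for all $x\in\Rn$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{le:integrable}
Let $\zeta\in M_p^{n-1}$ and let $u\in\CV$ satisfy $\|\zeta(u)\|_p>0$. Then
$\|\zeta(u)\|_p$ is finite if and only if $\rec u=\{0\}$.
\end{lemma}
\begin{proof}
If $\rec u=\{0\}$, then $\zeta(u)\leq\zeta(a|\cdot|+b)$ for some $a>0$ and
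$b\in\R$, and polar coordinates show that the right-hand side is in $L^p(\Rn)$.
Now let $0\neq z\in\rec u$. Since $\dom u$ has positive volume, $u$ is bounded
from above on some ball $B$. It is then bounded from above on $B+[0,\infty)z$,
which has infinite volume, and so $\|\zeta(u)\|_p=+\infty$.
\end{proof}

\subsection{A Convergence Lemma}
The next lemma rests on a uniform lower bound of a familiar kind; compare
\cite[Lemma 3.2]{akm} and \cite[Lemma 8]{clm}. We prove the version that we
need.

\begin{lemma}
\label{le:conv}
Let $\zeta\in M_p^{n-1}$. If $u_k\in\CV$ converges a.e.\ to a function
$u:\Rn\to\R\cup\{+\infty\}$ with $0<\|\zeta(u)\|_p<+\infty$, then
$\|\zeta(u_k)-\zeta(u)\|_p\to 0$.
\end{lemma}
\begin{proof}
The set $G$ of points at which $u_k$ has a finite limit has positive measure,
so it meets the interior of its convex hull. After a translation, $0\in G$ and
some ball $rB^n$, $r>0$, lies in the convex hull of finitely many points of
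$G$. Discarding finitely many terms, we find $m>0$ such that, for all $k$,
$$u_k(0)\geq -m\qquad\text{and}\qquad u_k\leq m\ \text{ on } rB^n.$$

We claim that there is $R>0$ with $u_k(x)>m+1$ whenever $k\geq R$ and
$|x|\geq R$. Otherwise, along a subsequence, there are points $x_k$ with
$u_k(x_k)\leq m+1$, $|x_k|\to\infty$ and $x_k/|x_k|\to z$. Given $|y|<r$ and
$s\geq 0$, put $\lambda_k=s/|x_k|$ and write
$y+sz=(1-\lambda_k)y_k+\lambda_kx_k$. Then $y_k\to y$, so convexity gives
$u_k(y+sz)\leq m+1$ for large $k$ in the subsequence. Thus $u\leq m+1$ a.e.\ on
$rB^n+[0,\infty)z$, contrary to $\|\zeta(u)\|_p<+\infty$. This proves the
claim.

For $k\geq R$, convexity on the line through $0$ and $x$ now yields
\begin{align*}
u_k(x)&\geq u_k(0)+\tfrac{|x|}{R}\big(u_k(\tfrac{R}{|x|}x)-u_k(0)\big)
\geq -m+\tfrac{|x|}{R} &&\text{if } |x|\geq R,\\
u_k(x)&\geq u_k(0)+\tfrac Rr\big(u_k(0)-u_k(-\tfrac rR x)\big)
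\geq -m-\tfrac{2mR}{r} &&\text{if } |x|\leq R.
\end{align*}
Hence $\zeta(u_k)\leq\zeta(|\cdot|/R+b)\in L^p(\Rn)$ with $b=-1-m-2mR/r$, and
the dominated convergence theorem applies.
\end{proof}

\section{Metrics and Epi-Convergence}
\label{se:metric}
Epi-convergence is the convergence of epigraphs in the sense of Painlev\'e and
Kuratowski. We use two standard facts about it. It is metrizable on $\CV$
\cite[Theorem 7.58]{rockafellar_wets}. For $u_k,u\in\CVcn$, it follows from
pointwise convergence on a dense set, and it implies pointwise convergence off
the boundary of $\dom u$ \cite[Theorem 7.17]{rockafellar_wets}. On $\CVcn$ it
is therefore the same as convergence a.e. For $\zeta(t)=e^{-t}$ and $p=1$, the
equivalence of such pointwise convergence with norm convergence is also noted
in \cite[Lemma 8]{lsw}.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
By Lemmas~\ref{le:ae}--\ref{le:integrable}, the map $u\mapsto\zeta(u)$ is an
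injection of $\CVcn$ into $L^p(\Rn)\setminus\{0\}$. Thus $\delta_{\zeta,p}$ is
a metric. If $u_k$ epi-converges to $u$, then $\delta_{\zeta,p}(u_k,u)\to 0$ by
Lemma~\ref{le:conv}. Conversely, let $\delta_{\zeta,p}(u_k,u)\to 0$. Every
subsequence has a further subsequence along which $\zeta(u_k)\to\zeta(u)$ a.e.,
that is, $u_k\to u$ a.e. This further subsequence epi-converges to $u$. By
metrizability, so does the whole sequence.
\end{proof}

\section{Isometries}
\label{se:iso}
Fix $\zeta\in M_1^{n-1}$ and an isometry $I$ of $(\CVcn,\delta_{\zeta,1})$ into
itself. We write $\|\cdot\|=\|\cdot\|_1$ and work in the set
$$\F=\{\zeta(u)\colon u\in\CVcn\}\cup\{0\}\subset L^1(\Rn),$$
where equalities and inequalities are understood a.e. If $g\in\F$ and $C$ is
closed and convex, then $g\chi_C\in\F$. By Lemma~\ref{le:ae} we may define
$T:\F\to\F$ by
$$T(\zeta(u))=\zeta(I(u))\qquad\text{and}\qquad T(0)=0.$$
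By assumption, $T$ preserves distances between non-zero elements of $\F$.

\subsection{Preserving Integrals}

\begin{proposition}
\label{prop:norm}
We have $\|T(g)\|=\|g\|$ for all $g\in\F$.
\end{proposition}
\begin{proof}
The functions $g_j=\zeta(0)\chi_{B^n/j}$ tend to $0$ in $L^1(\Rn)$, so $T(g_j)$
is a Cauchy sequence. Its limit $h\in L^1(\Rn)$ satisfies $\|T(g)-h\|=\|g\|$
for all $g\in\F\setminus\{0\}$. We have to show that $h=0$.

Take pairwise disjoint closed unit cubes $Q_k$, $k\in\N$, and put
$v_k=I(\Ind_{Q_k})$ and $d_k=\zeta(v_k)-h$. For $k\neq l$,
$$\|d_k\|=\zeta(0)\qquad\text{and}\qquad
\|d_k-d_l\|=2\zeta(0)=\|d_k\|+\|d_l\|,$$
which forces $d_kd_l\leq 0$ a.e. So, for almost every $x$, at most one of the
numbers $d_k(x)$ is positive and at most one is negative. In particular,
$\zeta(v_k(x))=h(x)$ for all large $k$, and the sequence $v_k(x)$ is eventually
constant. Thus $v_k$ converges a.e.\ to a function
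$v:\Rn\to\R\cup\{+\infty\}$ with $\zeta(v)=h$. If $h\neq 0$, then
Lemma~\ref{le:conv} gives $\|d_k\|\to 0$, which is false.
\end{proof}

For non-negative $g_1,g_2\in L^1(\Rn)$, the relation $g_1\leq g_2$ is
equivalent to $\|g_1-g_2\|=\|g_2\|-\|g_1\|$, and $g_1g_2=0$ is equivalent to
$\|g_1-g_2\|=\|g_1\|+\|g_2\|$. Hence, for $g_1,g_2\in\F$,
\begin{equation}
\label{eq:order}
g_1\leq g_2\ \Longrightarrow\ T(g_1)\leq T(g_2),\qquad
g_1g_2=0\ \Longrightarrow\ T(g_1)T(g_2)=0.
\end{equation}

\subsection{Half-Spaces}

\begin{proposition}
\label{prop:half}
One can assign to each half-space $H$ a half-space $H'$, with opposite
half-spaces going to opposite half-spaces, such that
$$T(g\chi_H)=T(g)\chi_{H'}\qquad\text{for all } g\in\F.$$
\end{proposition}
\begin{proof}
Let $H_+$ and $H_-$ be opposite half-spaces. For $k\in\N$ put
$$c_k(x)=\frac{|x|}{k}-k\qquad\text{and}\qquad
D_k^\pm=\interior\dom I(c_k+\Ind_{H_\pm}).$$
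By \eqref{eq:order} and Lemma~\ref{le:ae}, the non-empty open convex sets
$D_k^\pm$ increase with $k$, and $D_k^+\cap D_k^-=\emptyset$. Hence
$\bigcup_kD_k^+$ and $\bigcup_kD_k^-$ are disjoint convex sets. By the
separation theorem they lie in opposite half-spaces $H_+'$ and $H_-'$.

Let $g\in\F$. Lemma~\ref{le:rec}~(b) gives $g\leq\zeta(c_k)$ for some $k$. By
\eqref{eq:order}, the function $T(g\chi_{H_\pm})$ is at most $T(g)$. It is also
at most $T(\zeta(c_k)\chi_{H_\pm})$, which vanishes outside $H_\pm'$. Therefore
$$T(g\chi_{H_+})\leq T(g)\chi_{H_+'}\qquad\text{and}\qquad
T(g\chi_{H_-})\leq T(g)\chi_{H_-'}.$$
By Proposition~\ref{prop:norm}, the integrals of the two left-hand sides add up
to $\|g\|$, and so do those of the two right-hand sides. Both inequalities are
thus equalities.
\end{proof}

In what follows, a \emph{polyhedron} $P=H_1\cap\dots\cap H_m$ may be empty or
unbounded. It always comes with a list of defining half-spaces, and we use this
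list to define $P'=H_1'\cap\dots\cap H_m'$. Applying
Proposition~\ref{prop:half} $m$ times and then Proposition~\ref{prop:norm}, we
obtain
\begin{equation}
\label{eq:poly}
T(g\chi_P)=T(g)\chi_{P'}\qquad\text{and}\qquad
\int_{P'}T(g)\d y=\int_Pg\d x
\end{equation}
for all $g\in\F$. The constant function $\zeta(0)$ is not in $\F$, but the next
lemma provides a substitute for its image.

\begin{lemma}
\label{le:w}
There is $w\in\CV$ such that, for every polyhedron $P$,
\begin{equation}
\label{eq:w}
\int_{P'}\zeta(w)\d y=\zeta(0)\,V_n(P).
\end{equation}
\end{lemma}
\begin{proof}
Let $W_k=[-k,k]^n$, $w_k=I(\Ind_{W_k})$ and $\Omega_k=\interior\dom w_k$. For
$k\leq l$, \eqref{eq:poly} gives $\zeta(w_k)=\zeta(w_l)\chi_{W_k'}$, so that
$w_l=w_k$ a.e.\ on $\dom w_k$. By Lemma~\ref{le:ae} and continuity,
$\Omega_k\subseteq\Omega_l$ and $w_l=w_k$ on $\Omega_k$. The restrictions
$w_k|_{\Omega_k}$ therefore combine to a real-valued convex function on the
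open convex set $\Omega=\bigcup_k\Omega_k$. Extend it to $w\in\CV$ with
$\interior\dom w=\Omega$. Then $\zeta(w_k)$ increases a.e.\ to $\zeta(w)$. By
\eqref{eq:poly} we have $\int_{P'}\zeta(w_k)\d y=\zeta(0)V_n(P\cap W_k)$, and
\eqref{eq:w} follows by monotone convergence.
\end{proof}

\subsection{Affinities}
Let $x_1,\dots,x_n$ denote the coordinates of $x\in\Rn$, and let $a_i$ be the
outer unit normal of the half-space $\{x_i\leq 0\}'$. The outer unit normal of
$\{x_i\geq 0\}'$ is then $-a_i$.

\begin{lemma}
\label{le:constant}
The vectors $a_1,\dots,a_n$ form a basis of $\Rn$, and the function $w$ of
Lemma~\ref{le:w} is a real constant.
\end{lemma}
\begin{proof}
By \eqref{eq:w} and Lemma~\ref{le:integrable}, every polyhedron $P$ of positive
volume satisfies $w+\Ind_{P'}\in\CV$ and
\begin{equation}
\label{eq:test}
V_n(P)<+\infty\quad\Longleftrightarrow\quad\rec(w+\Ind_{P'})=\{0\}.
\end{equation}
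For $\sigma\in\{-1,1\}^n$ consider the polyhedron
$$Z_\sigma=\{x\in\Rn\colon\sigma_ix_i\geq -1\text{ for all } i,\ \
\sigma_ix_i-\sigma_jx_j\leq 1\text{ for all } i\neq j\}.$$
It contains $[-\frac12,\frac12]^n+[0,\infty)\sigma$ and so has infinite volume.
By \eqref{eq:test} there is a non-zero vector
$z_\sigma\in\rec(w+\Ind_{Z_\sigma'})$, and Lemma~\ref{le:rec}~(a) shows that
$z_\sigma\in\rec w$.

Fix $i$ and let $H=\{\sigma_ix_i\leq 0\}$, so that $H'$ has outer normal
$\sigma_ia_i$. If $\langle\sigma_ia_i,z_\sigma\rangle\leq 0$, then $z_\sigma$
also lies in $\rec(w+\Ind_{Z_\sigma'\cap H'})$. This contradicts
\eqref{eq:test}, because $Z_\sigma\cap H$ has positive volume and is contained
in $[-1,1]^n$. Hence
$$\sigma_i\langle a_i,z_\sigma\rangle>0\qquad\text{for all $i$ and $\sigma$.}$$

Given $\lambda\in\Rn\setminus\{0\}$, choose $\sigma$ with
$\lambda_i=\sigma_i|\lambda_i|$ for all $i$. Then
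$$\Big\langle\sum_{i=1}^n\lambda_ia_i,\,z_\sigma\Big\rangle
=\sum_{i=1}^n|\lambda_i|\,\sigma_i\langle a_i,z_\sigma\rangle>0.$$
In particular $\sum_i\lambda_ia_i\neq 0$, so the $a_i$ form a basis. The same
inequality now says that every non-zero linear functional is positive somewhere
on $\rec w$. A convex cone other than $\Rn$ lies in a half-space with $0$ on
its boundary. Thus $\rec w=\Rn$, which means that $w$ is constant. The constant
is finite since $w\in\CV$.
\end{proof}

\begin{proposition}
\label{prop:affine}
There is an invertible affine map $\alpha:\Rn\to\Rn$ with $Q'=\alpha(Q)$ for
every box $Q$.
\end{proposition}
\begin{proof}
By \eqref{eq:w} and Lemma~\ref{le:constant}, there is $\kappa>0$ with
$V_n(P')=\kappa V_n(P)$ for every polyhedron $P$. For $s<t$, the half-spaces
$\{x_i\leq s\}'$ and $\{x_i\geq t\}'$ therefore meet in a null set, so their
outer normals are opposite. Taking $s=0$ or $t=0$, we see that there are
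functions $b_i:\R\to\R$ with
$$\{x_i\leq s\}'=\{y\colon\langle a_i,y\rangle\leq b_i(s)\},\qquad
\{x_i\geq s\}'=\{y\colon\langle a_i,y\rangle\geq b_i(s)\}$$
for all $s\in\R$. For a box $Q=\prod_i[s_i,t_i]$ this gives
$$Q'=\{y\colon b_i(s_i)\leq\langle a_i,y\rangle\leq b_i(t_i)
\text{ for all } i\}.$$
Since $V_n(Q')=\kappa V_n(Q)>0$, each $b_i$ is strictly increasing and
$$\prod_{i=1}^n\frac{b_i(t_i)-b_i(s_i)}{t_i-s_i}
=\kappa\,|\det(a_1,\dots,a_n)|.$$
Varying one interval at a time shows that each $b_i$ has constant difference
quotients and is thus affine. The equations
$\langle a_i,\alpha(x)\rangle=b_i(x_i)$, $1\leq i\leq n$, define the required
map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}
Suppose first that $\alpha(x)=\phi x+y_0$ with $\phi\in\Phi(\zeta)$. The
function $f_\phi$ is convex, continuous and increasing, and it tends to
$+\infty$ at $+\infty$. Hence $f_\phi(u\circ\alpha^{-1})\in\CVcn$ whenever
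$u\in\CVcn$. Since
$$\zeta\big(f_\phi(u\circ\alpha^{-1})\big)
=\frac{\zeta(u)\circ\alpha^{-1}}{|\det\phi|},$$
a change of variables shows that $u\mapsto f_\phi(u\circ\alpha^{-1})$ is an
isometry.

\medskip

Now let $I$ be any isometry, and let $\alpha(x)=\phi x+y_0$ be the map from
Proposition~\ref{prop:affine}. By \eqref{eq:poly}, for every $u\in\CVcn$ and
every box $Q$,
$$\int_Q\zeta(u)\d x=\int_{\alpha(Q)}\zeta(I(u))\d y
=|\det\phi|\int_Q\zeta(I(u)\circ\alpha)\d x.$$
An integrable function is determined by its integrals over boxes, so
\begin{equation}
\label{eq:final}
\zeta(I(u)\circ\alpha)=\frac{\zeta(u)}{|\det\phi|}\qquad\text{a.e.}
\end{equation}
The choice $u=\Ind_{B^n}+t$ shows that $\zeta(t)/|\det\phi|\in\zeta(\R)$ for
every $t\in\R$. Thus $f_\phi$ is defined and continuous on $\R$, and
\eqref{eq:final} reads $I(u)\circ\alpha=f_\phi(u)$ a.e.

Next choose $u(x)=|x|+t$. The convex function $I(u)\circ\alpha$ is finite a.e.,
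hence finite and continuous on $\Rn$. It therefore equals $f_\phi(|x|+t)$ at
every point $x$. Restricting to a ray from the origin shows that $f_\phi$ is
convex on $[t,\infty)$. As $t$ is arbitrary, $\phi\in\Phi(\zeta)$.

Finally, for any $u\in\CVcn$, the functions $I(u)$ and
$f_\phi(u\circ\alpha^{-1})$ both belong to $\CVcn$ and agree a.e. By
Lemma~\ref{le:ae} they are equal.\hfill\qedsymbol

\begin{remark}
The same argument proves Gruber's theorem. Given an isometry $J$ of $\Knn$ into
itself, take $\zeta(t)=e^{-t}$, $I(\Ind_K)=\Ind_{J(K)}$ and
$\F=\{\chi_K\colon K\in\Knn\}\cup\{0\}$, and use $c_k=\Ind_{kB^n}$ with $k$
large in Proposition~\ref{prop:half}. Equation \eqref{eq:final} becomes
$\chi_{J(K)}\circ\alpha=\chi_K/|\det\phi|$ a.e., whence $|\det\phi|=1$ and
$J(K)=\alpha(K)$.
\end{remark}

\end{document}
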